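\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cI}{{\mathcal I}}

\title{The affine Stein--Tomas inequality for hypersurfaces with one degenerate principal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Stein--Tomas restriction inequality with affine surface measure, at the endpoint exponent and in every dimension, for a broad class of nonconvex real-analytic hypersurfaces with at most one vanishing principal curvature at each point. The class contains every two-convex analytic hypersurface. The inequality is a special case of Strichartz estimates weighted by the Hessian determinant, which in three or more space dimensions hold in the entire nonendpoint range. The damped dispersive estimate required by the classical proof is false for this class. We replace it by an $L^{r'} \to L^r$ estimate for $r<6$, obtained by cutting the caustic out of the kernel at a scale finer than the uncertainty scale.
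\end{abstract}

The restriction theorem of Stein and Tomas \cite{tomas,stein} states that, if $M_0$ is a compact subset of a smooth hypersurface $M \subset \R^{d+1}$ whose Gaussian curvature $K$ never vanishes, then
\begin{equation}
\left( \int_{M_0} |\widehat F|^2 \, |K|^{\frac{1}{d+2}} \, d\sigma \right)^{\frac12} \leq C \|F\|_{L^{\frac{2(d+2)}{d+4}}(\R^{d+1})}. \label{affine}
\end{equation}
The power of $K$ has been inserted to make the inequality affinely invariant, and it is a long-standing problem whether \eqref{affine} remains true when $K$ is allowed to vanish. Sj\"olin \cite{sjolin} treated convex plane curves and showed that rapid oscillation must be excluded, so analytic hypersurfaces form a natural setting. In $\R^3$ there are results for surfaces of revolution \cite{ckz2007,shayya} and for homogeneous and mixed homogeneous surfaces \cite{ckz2013,palle}. Li \cite{li} proved \eqref{affine} for all smooth surfaces in $\R^3$ with an arbitrarily small increase in the power of $K$, and Lee and Oh \cite{leeoh} proved it without loss for convex analytic hypersurfaces of finite type when $d = 2,3$. For other work, see \cite{cz,oberlin,stovall}. In higher dimensions we know of no published proof of \eqref{affine} for a class of degenerate nonconvex hypersurfaces defined by curvature conditions alone. This paper supplies one in every dimension $d \geq 2$.

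Locally, $M$ is the graph of a function $\Phi$, and the measure in \eqref{affine} is $|H(\xi)|^{1/(d+2)} d\xi$, where $H := \det \hess \Phi$. The problem then belongs to a family of weighted Strichartz estimates going back to Kenig, Ponce, and Vega \cite{kpv}:
\begin{equation}
\left\| \int_U e^{i(x \cdot \xi + t \Phi(\xi))} |H(\xi)|^{\frac{1}{dq}} f(\xi) \, d\xi \right\|_{L^q_t L^r_x} \leq C \|f\|_{2}, \qquad \frac{2}{q} + \frac{d}{r} = \frac{d}{2}. \label{strich}
\end{equation}
The case $q = r$ is dual to \eqref{affine}.

The usual route to \eqref{strich} is to show that the oscillatory integral damped by $|H|^{1/2}$ decays like $t^{-d/2}$. This can fail as soon as one curvature vanishes. Write $n := d-1$ and $\xi = (y,z) \in \R^n \times \R$, and let
\[ \Phi(y,z) := (y_1 - z^2)^2 + y_2^2 + \cdots + y_n^2; \]
for $d=2$ this example is due to Gressman \cite{gressman}. Here $H$ is a multiple of $u := y_1 - z^2$. Using $u$ as a variable, one finds that $\int e^{it\Phi} |H|^{1/2} \psi \, d\xi$ has exact order $t^{-d/2 + 1/4}$ for any smooth cutoff $\psi \geq 0$ with $\psi(0) > 0$.

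The estimates \eqref{strich} nevertheless hold for this phase and many others. Suppose that $\Phi$ is real-valued and analytic near the origin and that the $n \times n$ matrix $\Phi_{yy}(0)$ is invertible. Let
\[ G := \Phi_{zz} - \ang{\Phi_{yy}^{-1} \Phi_{yz}, \Phi_{yz}} = H / \det \Phi_{yy}. \]
We call $\Phi$ \emph{noncharacteristic} if, near the origin,
\begin{equation}
|\nabla_y G|^2 \leq C \left( |G| + \left| \ang{\Phi_{yy}^{-1} \nabla_y G, \nabla_y G} \right| \right). \label{nc}
\end{equation}
This is automatic when $\Phi_{yy}(0)$ is definite. In any signature it holds when $H$ does not change sign near the origin, because a smooth nonnegative function locally dominates the square of its gradient. No assumption is made on the order to which $H$ vanishes or on the regularity of its zero set.

Our results are the following.

\begin{theorem} \label{mainthm}
If $\Phi$ is noncharacteristic, then the origin has a neighborhood $U$ on which \eqref{strich} holds whenever $q > 2$ and $2 \leq r < 6$.
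\end{theorem}

\begin{theorem} \label{geomthm}
Let $M \subset \R^{d+1}$, $d \geq 2$, be a real-analytic hypersurface. Suppose that at each zero of $K$ exactly one principal curvature vanishes, and that either the other principal curvatures there have a common sign or $K$ does not change sign nearby. Then \eqref{affine} holds for every compact $M_0 \subset M$.
\end{theorem}

Theorem \ref{geomthm} applies to every two-convex analytic hypersurface, that is, whenever the two smallest principal curvatures have positive sum. It also applies whenever at most one principal curvature is negative and at most one is zero at each point. For $d \geq 3$, the condition $r<6$ in Theorem \ref{mainthm} follows from $q > 2$. We do not settle \eqref{affine} for all analytic hypersurfaces: points at which two curvatures vanish, or at which \eqref{nc} fails, are not treated.

The power of $H$ in \eqref{strich} cannot be lowered, as the Knapp example for $|y|^2 + z^3$ shows. The range of exponents is also essentially optimal. For $\Phi = (\xi_d - |\xi'|^2)^2$, let $f$ be the indicator of the part of $U$ where $h \leq \xi_d - |\xi'|^2 \leq 2h$. Restricting to $|x| \leq c$ and $|t| \leq c h^{-2}$, we see that \eqref{strich} forces $h^{1 + (d-1)/(dq) - 2/q} \lesssim h^{1/2}$, or $q \geq 2(d+1)/d$. When $d = 2$ this is the condition $r \leq 6$. When $d \geq 3$ it shows that the full range $q>2$ requires a hypothesis on the rank of the Hessian.

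The argument has two parts. Section \ref{oscsec} concerns a fixed time $t$ and amplitudes which are smooth in $y$ at the scale $t^{-1/2}$. After a Fourier transform in $y$, the loss of decay is confined to the zero set of $G$. We cut out a neighborhood of that set whose width is $s t^{-1/2}$, with $s$ small. The piece removed is a multiplier of size $O(s)$, while the remaining kernel exceeds the nondegenerate bound by only about $s^{-1/2}$. Balancing an $L^2$ bound against a kernel bound is the idea of Tomas \cite{tomas}, and localization in the size of the Hessian determinant is used in \cite{comech,gressman}.

The amplitudes which arise in Theorem \ref{mainthm} have the required smoothness only for long times. Section \ref{mainproof} handles the short times by positivity, which permits a rough amplitude to be replaced by a larger, smoother one.

\section{Uniform Estimates at a Fixed Time}
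\label{oscsec}

Fix $2 < r < 6$, put $\theta := 1 - 2/r$, and choose $\epsilon \in (0,1)$ with $\theta < 2/(3+\epsilon)$. Let
\[ k := \lceil 6n/\epsilon \rceil, \qquad k_1 := 2k + n + 4, \qquad N := k + k_1. \]
Throughout, $\chi$ is an even, piecewise polynomial $C^N$ function which equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and is nonincreasing on $[0,\infty)$. We write $\ang{u} := (1+|u|^2)^{1/2}$, and $m(D)$ denotes the Fourier multiplier operator with symbol $m$.

Piecewise polynomial cutoffs are chosen so that our amplitudes will be \emph{definable}, meaning globally subanalytic. Definable functions include semialgebraic functions and restrictions of analytic functions to compact balls and boxes, and they are closed under composition and differentiation. We need one fact about them \cite{dm}. If $B(z,\pi)$ is definable, with $z \in \R$, then for each value of the parameter $\pi$ the line splits into points and intervals on which $B(\cdot,\pi)$ is continuous and monotone, and the number of these is bounded independently of $\pi$. In particular, $\{z : B(z,\pi) \neq 0\}$ has boundedly many components, and the total variation of $B(\cdot,\pi)$ is at most a fixed multiple of its supremum. See \cite{bgzz} for an earlier use of this principle in the study of oscillatory integrals.

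\subsection{Nondegenerate phases}

We first record a standard estimate in a form which is independent of the size of the domain. Let $\phi$ be smooth and real-valued on a convex open set in $\R^m$, and suppose that
\begin{equation}
\| \hess \phi - P \| \leq \tfrac12 \|P^{-1}\|^{-1} \label{pinch}
\end{equation}
for some constant invertible matrix $P$. Integrating along segments gives
\begin{equation}
|\nabla \phi(w) - \nabla \phi(w')| \geq \tfrac12 \|P^{-1}\|^{-1} |w - w'|. \label{bilip}
\end{equation}

\begin{lemma} \label{basic}
Let $j > m$, and suppose that \eqref{pinch} holds and that the derivatives of $\phi$ of orders $2$ through $j+1$ are bounded. Then, for every $C^j$ function $a$ compactly supported in the domain,
\[ \left| \int e^{i\phi} a \right| \leq C \|a\|_{C^j} \Big( 1 + \inf_{\supp a} |\nabla \phi| \Big)^{m-j}. \]
The constant depends only on $m$, $j$, $\|P^{-1}\|$, and the derivative bounds.
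\end{lemma}

\begin{proof}
Set
\[ L_\phi a := \frac{a}{1+|\nabla \phi|^2} + i \operatorname{div} \frac{a \nabla \phi}{1 + |\nabla \phi|^2}. \]
Integration by parts gives $\int e^{i\phi} a = \int e^{i\phi} L_\phi^j a$, and by induction
\begin{equation}
|L_\phi^j a| \lesssim \ang{\nabla \phi}^{-j} \|a\|_{C^j}. \label{ibp}
\end{equation}
By \eqref{bilip}, we may use $\nabla \phi$ as the variable of integration, and its Jacobian is bounded below.
\end{proof}

\subsection{Thin cutoffs}

Given a real function $\Gamma$ on a ball in $\R^n$ and $s > 0$, define
\begin{equation}
\beta_s := \chi \left( \frac{\Gamma}{s |\nabla \Gamma|} \right) \left( 1 - \chi \big( s^{1+\epsilon} |\nabla \Gamma| \big) \right), \label{betadef}
\end{equation}
with $\beta_s := 0$ where $\nabla \Gamma = 0$. This localizes to distance about $s$ from the zero set of $\Gamma$, at those places where $\nabla\Gamma$ is large. The next lemma shows that an oscillatory integral gains the full factor $s$ from this localization. It is the only place where \eqref{nc} is used.

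\begin{lemma} \label{thin}
Let $\ell \geq C_0^{-1}$, and let $\phi, \Gamma$ be smooth real functions on $\{ |w| < 4\ell \} \subset \R^n$. Suppose that $\phi$ satisfies \eqref{pinch}, that
\[ |\partial^\alpha \phi| \leq C_0 \ell^{2-|\alpha|} \quad (2 \leq |\alpha| \leq k+2), \qquad |\partial^\alpha \Gamma| \leq C_0 \ell^{2-|\alpha|} \quad (1 \leq |\alpha| \leq k+2), \]
and that
\begin{equation}
|\nabla \Gamma|^2 \leq C_0 \left( |\Gamma| + \left| \ang{(\hess \phi)^{-1} \nabla \Gamma, \nabla \Gamma} \right| \right). \label{nc2}
\end{equation}
Let $a$ be supported in $\{|w| \leq 2\ell\}$, with $\|a\|_{C^k} \leq 1$. Then
\[ \left| \int e^{i\phi} a \beta_s \right| \leq C s \qquad \text{for } 0 < s \leq s_0, \]
where $C$ and $s_0 \in (0,1)$ depend only on $n$, $\epsilon$, $\chi$, $C_0$, and $\|P^{-1}\|$.
\end{lemma}

\begin{proof}
Let $\sigma := s^{\epsilon/2}$ and $R := s^{-1-\epsilon/2}$. On the support of $\beta_s$ we have
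\begin{equation}
|\Gamma| \leq 2s |\nabla \Gamma|, \qquad |\nabla \Gamma| \geq s^{-1-\epsilon} = R/\sigma. \label{onsupp}
\end{equation}
The derivatives of $\Gamma/|\nabla \Gamma|$ and of $|\nabla\Gamma|$ of orders $1$ through $k$ are bounded there, so $\|a \beta_s\|_{C^k} \lesssim s^{-k}$. By Lemma \ref{basic}, the contribution of the amplitude $a \beta_s (1 - \chi(|\nabla \phi|/R))$ is
\[ O(s^{-k} R^{n-k}) = O \big( s^{k\epsilon/2 - n(1+\epsilon/2)} \big) = O(s). \]

It remains to treat $a_0 := a \beta_s \chi(|\nabla \phi|/R)$. By \eqref{bilip}, its support has diameter at most $C_1 R$ for some $C_1 \geq 1$. Choose $w_0$ with $a_0(w_0) \neq 0$, and write $\nabla \Gamma(w_0) = \gamma \nu$ with $\gamma>0$ and $|\nu| = 1$. By \eqref{onsupp}, $R \leq \sigma \gamma \lesssim \sigma \ell$. If $s_0$ is small, the ball of radius $4 C_1 R$ about $w_0$ therefore lies in the domain, and on this ball
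\begin{equation}
\gamma^{-1} \nabla \Gamma = \nu + O(\sigma), \qquad \hess \phi = P_0 + O(\sigma), \qquad |\nabla \phi| \lesssim R, \label{frozen}
\end{equation}
where $P_0 := \hess \phi(w_0)$. Since $|\Gamma(w_0)| \leq 2s\gamma \leq 2s\gamma^2$, condition \eqref{nc2} gives $|\ang{P_0^{-1} \nu, \nu}| \gtrsim 1$. The restriction $P_1$ of the quadratic form $P_0$ to $\nu^\perp$ has determinant $\ang{P_0^{-1}\nu,\nu} \det P_0$. Hence $\|P_1^{-1}\| \lesssim 1$.

Write $w = w_0 + w_1 \nu + w'$ with $w' \in \nu^\perp$. By \eqref{frozen}, for $|\tau| < 1$ and $|w'| < 2C_1 R$ the equation $\Gamma(w) = \gamma \tau$ has exactly one solution $w_1 = \Lambda(\tau,w')$ with $|w_1| < 2C_1R$. Implicit differentiation gives
\[ \partial_\tau \Lambda = 1 + O(\sigma), \qquad \nabla_{w'} \Lambda = O(\sigma), \qquad \partial^\alpha \Lambda = O(\gamma^{-1}) \quad (2 \leq |\alpha| \leq k+1). \]
We use $(\tau,w')$ as coordinates. On the support of $a_0$ we have $|\tau| \leq 3s$ and $|w'| \leq C_1R$.

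Fix $\tau$. In the derivatives of the phase $w' \mapsto \phi(w_0 + \Lambda \nu + w')$ of order two or more, $\nabla \phi$ occurs only multiplied by a derivative of $\Lambda$ of order two or more. Such terms are $O(R/\gamma) = O(\sigma)$. The phase therefore has Hessian $P_1 + O(\sigma)$ and bounded higher derivatives. The amplitude $a_0 \, \partial_\tau \Lambda$ is bounded in $C^k$ as a function of $w'$, because the first factor of \eqref{betadef} is now
\[ \chi \left( \frac{\tau}{s} \cdot \frac{\gamma}{|\nabla \Gamma|} \right), \]
and $|\tau/s| \leq 3$. By Lemma \ref{basic}, the integral in $w'$ is $O(1)$; when $n=1$ there is no such integral. Integration over $|\tau| \leq 3s$ completes the proof.
\end{proof}

\subsection{A substitute for the dispersive estimate}

Now let $\Phi$ be as in Theorem \ref{mainthm}. A linear term in $\Phi$ does not affect \eqref{strich}, so we assume that $\nabla \Phi(0) = 0$. Let $Q := \Phi_{yy}(0)$. Choose $\Omega := \{ |y| < \delta, \ |z| < \delta\}$ so small that $\Phi$ is analytic near $\overline\Omega$ and that, on $\overline\Omega$, we have \eqref{nc} and
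\[ \|\Phi_{yy} - Q\| \leq \tfrac12 \|Q^{-1}\|^{-1}, \qquad \|\Phi_{yy}^{-1} - Q^{-1}\| \leq \tfrac12 \|Q\|^{-1}. \]
For some $\rho > 0$, the equation $\Phi_y(Y,z) = v$ has an analytic solution $Y(v,z)$ with $(Y,z) \in \Omega$, defined near the set where $|v|, |z| \leq 4\rho$. Put
\[ \Psi(v,z) := \Phi(Y,z) - v \cdot Y, \qquad g(v,z) := G(Y,z). \]
Differentiation yields
\begin{equation}
\Psi_{vv} = -\Phi_{yy}^{-1}, \qquad \Psi_{zz} = g, \qquad \nabla_v g = \Phi_{yy}^{-1} \nabla_y G, \label{legendre}
\end{equation}
with the derivatives of $\Phi$ and $G$ evaluated at $(Y,z)$.

Choose $\rho_1 > 0$ so that the ball $\{|\xi| \leq 2\rho_1\}$ lies in $\Omega$, and so that $|\Phi_y| \leq \rho/2$ and $|z| \leq \rho$ on it. Set $U := \{ |\xi| < \rho_1 \}$ and $\psi(\xi) := \chi(|\xi|/\rho_1)$. Lemma \ref{basic}, applied in the variable $|t|^{1/2} y$, shows that the kernel of $(e^{it\Phi}\psi)(D)$ is $O(|t|^{-n/2})$ for $|t| \geq 1$, and the same bound is trivial for $|t| \leq 1$. Interpolation with the $L^2$ bound gives the familiar estimate
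\begin{equation}
\| (e^{it\Phi} \psi)(D) \|_{r' \to r} \lesssim |t|^{-n\theta/2}. \label{cone}
\end{equation}
The following proposition recovers the decay due to the last variable.

\begin{proposition} \label{fixedtime}
Let $b$ belong to a fixed definable family of real functions supported in $\supp \psi$. Let $t,h > 0$ with $th \geq 1$. Suppose that $b$ is $C^N$ in $y$, that
\begin{equation}
|\partial_y^\alpha b| \leq C_0 t^{|\alpha|/2} \qquad (|\alpha| \leq N), \label{smoothb}
\end{equation}
and that
\begin{equation}
|G| + t^{-1/2} |\nabla_y G| \geq h/4 \quad \text{on } \supp b. \label{suppb}
\end{equation}
Then
\[ \| (e^{\pm it\Phi} b)(D) \|_{r' \to r} \leq C (t^d h)^{-\theta/2}, \]
where $C$ is independent of $t$, $h$, and the member $b$ of the family.
\end{proposition}

\begin{proof}
The two signs give adjoint operators, so it suffices to consider $m := e^{it\Phi} b$. Unless $b = 0$, the hypotheses imply $t^{-1} \leq h \lesssim 1 + t^{-1/2}$, whence $t \gtrsim 1$ and $h \lesssim 1$. We will show that for every $s > 0$ there is a decomposition $m = m_1 + m_2$ with
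\begin{equation}
\|m_1\|_\infty \lesssim s, \qquad \|\check m_2\|_\infty \lesssim (t^d h)^{-\frac12} s^{-\frac{1+\epsilon}{2}}. \label{split}
\end{equation}
When $s$ is bounded below we take $m_1 = m$, so we may assume that $s$ is small.

\emph{The partial Fourier transform.} For any multiplier $m$, write
\[ \widetilde m(v,z) := \int e^{-itv \cdot y} m(y,z) \, dy. \]
Then
\begin{equation}
\begin{split}
m(y,z) & = \Big( \frac{t}{2\pi} \Big)^n \int e^{itv \cdot y} \, \widetilde m(v,z) \, dv, \\
\check m(-tv,x_d) & = (2\pi)^{-d} \int e^{ix_d z} \, \widetilde m(v,z) \, dz.
\end{split} \label{invert}
\end{equation}
If $|v| \geq \rho$, then $|\Phi_y - v| \geq \rho/2$ on $\supp b$. Lemma \ref{basic} in the variable $t^{1/2}y$ then gives
\begin{equation}
|\widetilde m(v,z)| \lesssim t^{-N/2} \lesssim (t^dh)^{-1/2}. \label{farv}
\end{equation}

If $|v| < 4\rho$ and $|z| \leq \rho$, substitute $y = Y(v,z) + t^{-1/2} u$ to obtain
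\[ \widetilde m = t^{-n/2} e^{it\Psi} A, \qquad A(v,z) := \int e^{i\varphi} \, b(Y + t^{-1/2}u, z) \, du, \]
where
\[ \varphi := \int_0^1 (1-\kappa) \ang{\Phi_{yy}(Y + \kappa t^{-1/2}u, z) u, u} \, d\kappa. \]
As a function of $u$, the phase $\varphi$ satisfies \eqref{pinch}, and $|\nabla_u \varphi| \approx |u|$. For any fixed multiindex $\mu$, the derivative $\partial_{v,z}^\mu \partial_u^\alpha \varphi$ is $O(|u|^{2-|\alpha|})$ when $|\alpha| \leq 1$ and $O(1)$ when $|\alpha| \geq 2$. Thus
\[ A = \int e^{i\varphi} B \, du, \qquad B := L_\varphi^{k_1} \big[ b(Y + t^{-1/2}u, z) \big], \]
where $L_\varphi$ acts in $u$, and \eqref{ibp} and \eqref{smoothb} give $|B| \lesssim \ang{u}^{-k_1}$. Each differentiation of $e^{i\varphi} B$ in $v$ costs at most a factor $t^{1/2} \ang{u}^2$. Since $k_1 - 2k > n$, it follows that
\begin{equation}
|\partial_v^\alpha A| \lesssim t^{|\alpha|/2} \qquad (|\alpha| \leq k). \label{smoothA}
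\end{equation}
The real and imaginary parts of $B$ are definable, jointly in all variables and parameters.

\emph{The multiplier $m_1$.} For each $z$, let $\Gamma(w) := t \, g(t^{-1/2}w, z)$, and let $\beta(v,z)$ be the function \eqref{betadef} evaluated at $w = t^{1/2}v$. With $\zeta(v) := \chi(|v|/\rho)$, define $m_1$ and $m_2$ by
\[ \widetilde m_1 := \zeta \beta \, \widetilde m, \qquad m_2 := m - m_1. \]
By \eqref{invert}, for every $y \in \R^n$,
\[ m_1(y,z) = (2\pi)^{-n} \int e^{i\phi(w)} \, \zeta(t^{-1/2}w) A(t^{-1/2}w,z) \, \beta_s(w) \, dw, \]
where $\phi(w) := t \Psi(t^{-1/2}w,z) + t^{1/2} w \cdot y$. We apply Lemma \ref{thin} with $\ell = \rho t^{1/2}$ and $P = -Q^{-1}$. The derivative bounds for $\phi$ and $\Gamma$ follow by scaling, and those for the amplitude follow from \eqref{smoothA}. In view of \eqref{legendre}, multiplying \eqref{nc} by $t$ gives \eqref{nc2}. We conclude that $|m_1| \lesssim s$.

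\emph{The kernel of $m_2$.} We have $\widetilde m_2 = (1-\zeta) \widetilde m + \zeta (1-\beta) \widetilde m$, and the first term is acceptable by \eqref{farv} and \eqref{invert}. For the second, we must bound $t^{-n/2} \int |J(u)| \, du$, where
\[ J(u) := \int e^{i(t\Psi(v,z) + x_d z)} \, e^{i\varphi} B \, (1-\beta) \, dz. \]
Where $B \neq 0$, the point $(Y + t^{-1/2}u,z)$ lies in $\supp b$. Hence \eqref{suppb} and Taylor's theorem give
\[ h \lesssim \ang{u}^2 \left( |g| + t^{-1/2} |\nabla_v g| + t^{-1} \right). \]
Where $\beta \neq 1$, the definition \eqref{betadef} gives
\[ t^{-1/2} |\nabla_v g| \leq \max \{ s^{-1} |g|, \ 2 s^{-1-\epsilon} t^{-1} \}. \]
Consequently, there is a constant $c > 0$ such that
\[ |g| + t^{-1} \geq 2\eta, \qquad \eta := c \, s^{1+\epsilon} h \ang{u}^{-2}, \]
wherever $B(1-\beta) \neq 0$.

If $t\eta \leq 1$, the trivial bound gives $|J(u)| \lesssim \ang{u}^{-k_1} \leq (t\eta)^{-1/2} \ang{u}^{-k_1}$. If $t \eta > 1$, then $|\Psi_{zz}| = |g| \geq \eta$ on the set of $z$ where $B(1-\beta) \neq 0$. The function $B(1-\beta)$ is definable, with $s^{1+\epsilon}$ regarded as an additional parameter. The set therefore has boundedly many components, and the variation of $B(1-\beta)$ in $z$ is $O(\ang{u}^{-k_1})$. Since $|\partial_z \varphi| \lesssim |u|^2$, the variation of $e^{i\varphi} B (1-\beta)$ on each component is $O(\ang{u}^{2-k_1})$. Van der Corput's lemma \cite[Chapter VIII]{stein} now applies. In both cases,
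\[ |J(u)| \lesssim (t\eta)^{-1/2} \ang{u}^{2-k_1} \approx (t s^{1+\epsilon} h)^{-1/2} \ang{u}^{3-k_1}. \]
This is integrable in $u$, and \eqref{split} is proved.

\emph{Interpolation.} For sets $E_1,E_2$ of finite positive measure, put $V := (|E_1||E_2|)^{1/2}$ and $\Delta := (t^dh)^{-1/2}$. By \eqref{split},
\[ \left| \ang{m(D) 1_{E_1}, 1_{E_2}} \right| \lesssim sV + \Delta s^{-\frac{1+\epsilon}{2}} V^2. \]
Let $\theta_1 := 2/(3+\epsilon)$ and take $s = (\Delta V)^{\theta_1}$. The right side becomes $2\Delta^{\theta_1} V^{1+\theta_1}$. Thus $m(D)$ is of restricted weak type $(r_1',r_1)$, where $1 - 2/r_1 = \theta_1$, with constant $O(\Delta^{\theta_1})$. It is also bounded on $L^2$. Since $0 < \theta < \theta_1$, real interpolation \cite[Chapter 5]{bl} bounds it from $L^{r',2}$ to $L^{r,2}$ with norm $O(\Delta^\theta)$. The proposition follows because $L^{r'} \subset L^{r',2}$ and $L^{r,2} \subset L^r$.
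\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{geomthm}}
\label{mainproof}

The case $q = \infty$ of Theorem \ref{mainthm} is Plancherel's theorem, so let $2 < q < \infty$ and $2<r<6$. The relation between $q$ and $r$ reads $2/q = d\theta/2$. Write
\[ Ef(x,t) := \int_U e^{i(x \cdot \xi + t\Phi(\xi))} f(\xi) \, d\xi. \]
The main step is to prove, uniformly for $0 < h \leq 1$, that
\begin{equation}
\|Ef\|_{L^q_t L^r_x} \lesssim h^{-\frac{1}{dq}} \|f\|_2 \qquad \text{if } f = 0 \text{ where } |G| < h. \label{onelevel}
\end{equation}

Fix $F \in C_c^\infty(\R^{d+1})$, and write $F_t := F(\cdot,t)$. For a bounded, compactly supported function $b(\xi)$ and a bounded function $\omega(t)$, define
\[ \cQ(b,\omega) := (2\pi)^d \iint \omega(t-t') \, \ang{ (e^{-i(t-t')\Phi} b)(D) F_t, F_{t'} } \, dt \, dt'. \]
Then $\cQ(b,1) = \int b(\xi) |\widehat F(\xi,\Phi(\xi))|^2 d\xi$. More generally, if $\omega(t) = \int e^{-it\tau} \check\omega(\tau) \, d\tau$ with $\check\omega \in L^1$, then
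\[ \cQ(b,\omega) = \iint b(\xi) \, \check\omega(\tau) \, |\widehat F(\xi, \Phi(\xi) + \tau)|^2 \, d\xi \, d\tau. \]
The function $e_T(t) := e^{-|t|/T}$ has $\check e_T(\tau) = \pi^{-1} T/(1+T^2\tau^2)$. We obtain the comparison principle
\begin{equation}
|\cQ(b,\omega)| \lesssim \cQ(b',e_T) \qquad \text{if } |b| \leq b' \text{ and } |\check\omega| \lesssim \check e_T. \label{compare}
\end{equation}
For a nonnegative function $p$ on $(0,\infty)$, let
\[ \cI[p] := \iint p(|t-t'|) \, \|F_t\|_{r'} \|F_{t'}\|_{r'} \, dt \, dt'. \]

Put $a := \psi \, (1 - \chi(2G/h))$. This function is nonnegative, equals $1$ on $U \cap \{|G| \geq h\}$, and is supported where $|G| \geq h/2$. We claim that
\begin{equation}
\cQ(a,1) \lesssim \cI[p_h], \qquad p_h(t) := (t^d h)^{-\theta/2}. \label{goal}
\end{equation}
Since $p_h(t) = h^{-2/(dq)} t^{-2/q}$ and $0 < 2/q < 1$, the Hardy--Littlewood--Sobolev inequality bounds the right side by a multiple of $h^{-2/(dq)} \|F\|^2_{L^{q'}_t L^{r'}_x}$. Thus \eqref{goal} implies \eqref{onelevel} by duality.

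To prove \eqref{goal}, we decompose according to the size of $\nabla_y G$. For $j \geq 0$, let
\[ \lambda_j := 2^j h^{1/2}, \qquad T_j := 4^j h^{-1}, \qquad \chi_j := \chi(|\nabla_y G|/\lambda_j), \]
and set $\chi_{-1} := 0$ and $a_j := a(\chi_j - \chi_{j-1})$. Only finitely many $a_j$ are nonzero, and their sum is $a$. The time $T_j = (\lambda_j/h)^2$ is the one after which $a_j$ is smooth in $y$ at the scale $t^{-1/2}$. Accordingly, we write
\begin{equation}
\cQ(a,1) = \sum_j \cQ \big( a_j, 1 - \chi(\cdot/T_j) \big) + \sum_j \cQ \big( a_j, \chi(\cdot/T_j) \big). \label{twosums}
\end{equation}

\subsection{Long-Time Estimates}

At a time difference of absolute value $t$, the total amplitude in the first sum of \eqref{twosums} is
\[ \sum_j (1 - \chi(t/T_j)) \, a_j. \]
It vanishes if $t \leq T_0$. Otherwise, let $j_0$ be the largest index with $T_{j_0} < t$. The sum telescopes to a convex combination of $a \chi_{j_0-1}$ and $a \chi_{j_0}$. It therefore suffices to apply Proposition \ref{fixedtime} to $b = a\chi_j$ when $j \geq 0$ and $T_j \leq t$.

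These functions belong to a single definable family, with parameters $h$ and $\lambda_j$. We have $th \geq 1$ and $t \geq 1$, and \eqref{suppb} is clear. To check \eqref{smoothb}, note that on the support of $b$,
\[ h^{-1} |\nabla_y G| \leq 2\lambda_j/h = 2T_j^{1/2} \leq 2t^{1/2}. \]
The derivatives of $G/h$ of order two or more are $O(h^{-1}) = O(t)$. Those of $\nabla_y G/\lambda_j$ of order one or more are $O(h^{-1/2}) = O(t^{1/2})$. The chain rule now gives \eqref{smoothb}. Hence the first sum in \eqref{twosums} is $O(\cI[p_h])$.

\subsection{Short-Time Estimates}

Put $S_j := \lambda_j^{-2} = 4^{-j}h^{-1}$, so that $S_j \leq T_j$ and $S_0 = T_0$. By \eqref{compare} and \eqref{cone}, the term $j = 0$ in the second sum of \eqref{twosums} is controlled by
\[ \cQ(\psi, e_{S_0}) \lesssim \cI \big[ t^{-n\theta/2} e^{-t/S_0} \big]. \]

For $j \geq 1$, we discard the cutoff in $G$ altogether. Let
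\[ c_j := \psi \, \big( 1 - \chi(4|\nabla_y G|/\lambda_j) \big). \]
Then $0 \leq a_j \leq c_j$, and $|\nabla_y G| \geq \lambda_j/4$ on the support of $c_j$. By \eqref{compare},
\begin{align*}
\left| \cQ \big( a_j, \chi(\cdot/T_j) \big) \right| & \lesssim \cQ(c_j, e_{T_j}) \\
& = \cQ \big( c_j, e_{T_j} \chi(\cdot/S_j) \big) + \cQ \big( c_j, e_{T_j} (1 - \chi(\cdot/S_j)) \big).
\end{align*}

Consider the first term on the right. The function $e^{-|t| S_j/T_j} \chi(t)$ has bounded $L^1$ norm, and its second derivative is a measure of bounded mass, uniformly in $j$. After rescaling, this shows that the inverse Fourier transform of $e_{T_j} \chi(\cdot/S_j)$ is $O(\check e_{S_j})$. A second use of \eqref{compare}, followed by \eqref{cone}, bounds this term by a multiple of
\[ \cQ(\psi,e_{S_j}) \lesssim \cI \big[ t^{-n\theta/2} e^{-t/S_j} \big]. \]
These kernels, together with the one for $j=0$, have an acceptable sum:
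\[ \sum_{j \geq 0} t^{-n\theta/2} e^{-t/S_j} = p_h(t) \sum_{j \geq 0} 4^{-j\theta/2} (4^j ht)^{\theta/2} e^{-4^j ht} \lesssim p_h(t). \]

The second term involves only time differences $t \geq \lambda_j^{-2}$. Here we apply Proposition \ref{fixedtime} to the definable family $c_j$, with $h$ replaced by $h' := \lambda_j t^{-1/2}$. We have $th' \geq 1$, and \eqref{suppb} holds by construction. Unless $c_j = 0$, we have $\lambda_j \lesssim 1$ and so $t \gtrsim 1$; then \eqref{smoothb} follows from $\lambda_j^{-1} \leq t^{1/2}$. Since $h/h' = (t/T_j)^{1/2}$, the resulting kernels satisfy
\[ \sum_{j \geq 1} (t^d h')^{-\theta/2} e^{-t/T_j} = p_h(t) \sum_{j \geq 1} (t/T_j)^{\theta/4} e^{-t/T_j} \lesssim p_h(t). \]
This proves \eqref{goal}, and hence \eqref{onelevel}.

\subsection{Summation}

The levels of $G$ can be summed without a logarithmic loss by varying the exponents, much as in Keel and Tao \cite{kt}. Let $f_0$ be the restriction of $f$ to $U \cap \{|G| \geq 1\}$. For $j \geq 1$, let $f_j$ be its restriction to $U \cap \{2^{-j} \leq |G| < 2^{1-j}\}$. Set
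\[ u_j := E \big( |H|^{\frac{1}{dq}} f_j \big). \]
The weight vanishes where $G = 0$, so the function on the left of \eqref{strich} is $\sum_j u_j$.

Define $q_\pm$ by $1/q_\pm = 1/q \pm \kappa$, and let $r_\pm$ be the corresponding spatial exponents. If $\kappa > 0$ is small, then $2 < q_\pm < \infty$ and $2 < r_\pm < 6$. The set $U$ does not depend on the exponents, and $|H| \approx |G|$ on it. Therefore \eqref{onelevel} gives
\[ \|u_j\|_{L^{q_\pm}_t L^{r_\pm}_x} \lesssim 2^{\pm j\kappa/d} \|f_j\|_2. \]
For $j \leq l$, H\"older's inequality yields
\[ \|u_j u_l\|_{L^{q/2}_t L^{r/2}_x} \leq \|u_j\|_{L^{q_+}_t L^{r_+}_x} \|u_l\|_{L^{q_-}_t L^{r_-}_x} \lesssim 2^{-(l-j)\kappa/d} \|f_j\|_2 \|f_l\|_2. \]
Because $q/2$ and $r/2$ are at least $1$, the triangle inequality and Schur's test give
\[ \Big\| \sum_j u_j \Big\|_{L^q_t L^r_x}^2 \lesssim \sum_{j,l} 2^{-|j-l|\kappa/d} \|f_j\|_2 \|f_l\|_2 \lesssim \|f\|_2^2. \]
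This completes the proof of Theorem \ref{mainthm}.

To deduce Theorem \ref{geomthm}, fix a point of $M_0$ and write $M$ near it as the graph of $\Phi$ over the tangent plane. Take the principal directions as axes, with the $z$-axis corresponding to the vanishing curvature if there is one. Then $\Phi_{yy}(0)$ is invertible. By hypothesis, either it is definite or $H$ does not change sign near the origin, so $\Phi$ is noncharacteristic. Apply Theorem \ref{mainthm} with
\[ q = r = \frac{2(d+2)}{d} \in (2,4]. \]
Since $|K|^{1/(d+2)} d\sigma = |H|^{1/(d+2)} d\xi$, duality gives \eqref{affine} on a neighborhood of the chosen point. Finitely many such neighborhoods cover $M_0$. \qed

\begin{thebibliography}{99}

\bibitem{bgzz} S. Basu, S. Guo, R. Zhang, and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

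\bibitem{ckz2007} A. Carbery, C. Kenig, and S. Ziesler, \emph{Restriction for flat surfaces of revolution in $\R^3$}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem{ckz2013} A. Carbery, C. Kenig, and S. Ziesler, \emph{Restriction for homogeneous polynomial surfaces in $\R^3$}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{cz} A. Carbery and S. Ziesler, \emph{Restriction and decay for flat hypersurfaces}, Publ. Mat. \textbf{46} (2002).

\bibitem{comech} A. Comech, \emph{Damping estimates for oscillatory integral operators with finite type singularities}, Asymptot. Anal. \textbf{18} (1998).

\bibitem{dm} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996).

\bibitem{gressman} P. T. Gressman, \emph{Damping oscillatory integrals by the Hessian determinant via Schr\"odinger}, arXiv:1411.4680.

\bibitem{kt} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998).

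\bibitem{kpv} C. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991).

\bibitem{leeoh} S. Lee and S. Oh, \emph{Damping oscillatory integrals of convex analytic functions}, preprint, 2025.

\bibitem{li} J. Li, \emph{$L^2$ affine Fourier restriction theorems for smooth surfaces in $\R^3$}, arXiv:2210.15015.

\bibitem{oberlin} D. Oberlin, \emph{A uniform Fourier restriction theorem for surfaces in $\R^d$}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem{palle} L. Palle, \emph{Strichartz estimates for mixed homogeneous surfaces in three dimensions}, Anal. PDE \textbf{16} (2023).

\bibitem{shayya} B. Shayya, \emph{An affine restriction estimate in $\R^3$}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem{sjolin} P. Sj\"olin, \emph{Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\R^2$}, Studia Math. \textbf{51} (1974).

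\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{stovall} B. Stovall, \emph{Linear and bilinear restriction to certain rotationally symmetric hypersurfaces}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{tomas} P. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975).

\end{thebibliography}

\end{document}
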